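\documentclass[12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{mathtools}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\E}{\mathbb{E}}
\newcommand{\RT}{\mathbf{RT}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}

\title{Ramsey-Tur\'an bounds for small independence numbers without the Regularity Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\RT(n,H,f(n))$ be the largest size of an $H$-free graph of order $n$ with no independent set of more than $f(n)$ vertices. Balogh, Chen, McCourt and Murley bounded this number for $H=K_s$, $9\le s\le 13$, when $f$ lies just below an inverse Ramsey function.

We give one short proof of all their bounds, using neither Szemer\'edi's Regularity Lemma nor any weighted Tur\'an theorem. It rests on the observation that, in an asymptotically extremal graph, two linear-size sets with $o(n^2)$ edges between them have the same density to every linear-size set.
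\end{abstract}

\section{Introduction}

\subsection{History}

The Ramsey-Tur\'an number $\RT(n,H,f(n))$, which goes back to Erd\H os and S\'os~\cite{ES}, is the maximum of $e(G)$ over all $H$-free graphs $G$ on $n$ vertices with $\alpha(G)\le f(n)$. We set it to $0$ if there is no such graph. We study the density
\[
\rho\tau(H,o(f))\coloneqq\lim_{\delta\to0}\ \limsup_{n\to\infty}\frac{\RT(n,H,\delta f(n))}{n^2}.
\]
All lower bounds below also hold with $\liminf$ in place of $\limsup$. The best known example is $\rho\tau(K_4,o(n))=1/8$, due to Szemer\'edi~\cite{Sz} and to Bollob\'as and Erd\H os~\cite{BE}. For this case, Fox, Loh and Zhao~\cite{FLZ} and Csaba~\cite{Cs} found proofs of the upper bound that avoid the Regularity Lemma.

Smaller functions $f$ were considered by Sudakov~\cite{Su}, by Balogh, Hu and Simonovits~\cite{BHS}, and by Kim, Kim and Liu~\cite{KKL}. The natural scales come from Ramsey theory. Let $\R(\ell,m)$ be the least order that forces a $K_\ell$ or an independent set of size $m$, and let $\Q(\ell,n)$ be the least value of $\alpha(G)$ over $K_\ell$-free graphs $G$ of order $n$. For fixed $\ell\ge2$, the classical bounds of Spencer~\cite{Sp} and of Erd\H os and Szekeres~\cite{ESz} give
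\begin{equation}\label{classical}
\Omega\left((m/\log m)^{(\ell+1)/2}\right)\le \R(\ell,m)\quad(\ell\ge3),\qquad\qquad \R(\ell,m)\le m^{\ell-1}.
\end{equation}
For $2\le r<p$, write $r\prec p$ if there is $\theta\in(0,1)$ such that $\R(r,m)\le \R(p,m)/m^{\theta}$ for all large $m$. By~\eqref{classical},
\[
2\prec3,\qquad 3\prec4,\qquad 3\prec5.
\]
Several results of~\cite{BCMM,BHS} assume cases of the following statement.

\begin{conjecture}\label{conj}
We have $\ell-1\prec\ell$ for every $\ell\ge3$.
\end{conjecture}

Brada\v c~\cite{Br} recently proved that $\R(\ell,m)=\Omega\left(m^{\ell-1}/(\log m)^{2\ell-4}\right)$ for every fixed $\ell\ge3$. Together with~\eqref{classical}, this confirms Conjecture~\ref{conj} and shows that
\begin{equation}\label{bradac}
\Q(\ell,n)=n^{1/(\ell-1)+o(1)}.
\end{equation}

\subsection{Main Results}

We reprove the five main theorems of Balogh, Chen, McCourt and Murley.

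\begin{theorem}[\cite{BCMM}]\label{K9}
$\rho\tau(K_9,o(\Q(3,n)))\le 3/10$.
\end{theorem}

\begin{theorem}[\cite{BCMM}]\label{K11}
$\rho\tau(K_s,o(\Q(4,n)))\le 1/4$ for $s\in\{9,10,11\}$.
\end{theorem}

\begin{theorem}[\cite{BCMM}]\label{K12}
$\rho\tau(K_{12},o(\Q(4,n)))\le 4/13$.
\end{theorem}

\begin{theorem}[\cite{BCMM}]\label{K13}
$\rho\tau(K_{13},o(\Q(5,n)))\le 4/15$.
\end{theorem}

\begin{theorem}[\cite{BCMM}]\label{K13exact}
The case $\ell=5$ of Conjecture~\ref{conj} implies $\rho\tau(K_{13},o(\Q(5,n)))=1/4$.
\end{theorem}

The proofs in~\cite{BCMM} take a regular partition. They exclude certain weighted cliques from the cluster graph by means of the Slicing Lemma, dependent random choice and an embedding lemma from~\cite{BHS}. They then apply weighted Tur\'an theorems, proved by Balogh, Brada\v c and Lidick\'y~\cite{BBL} and, in one case, independently by Malec and Tompkins~\cite{MT}.

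We look only at an extremal sequence of graphs. Its linear-size induced subgraphs satisfy the same hypotheses, so none of them is denser than the whole graph. This yields a symmetrization statement, Lemma~\ref{twins}, which does two jobs. It shows that an almost independent set keeps its densities when it shrinks, which replaces regularity and slicing. It also reduces the edge count to an average over three sets, which replaces the weighted Tur\'an theorems. Dependent random choice remains, and takes one paragraph. The only outside result used for the five upper bounds is~\eqref{classical}.

\medskip
\noindent\textbf{Remark.} The lower bound in Theorem~\ref{K13exact} comes from the usual construction~\cite{ES,BHS,BCMM}. Take $K_{p+1}$-free graphs on $\lfloor n/2\rfloor$ and $\lceil n/2\rceil$ vertices, each with independence number at most $\Q(p+1,n)$, and add all edges between them. The result is $K_{2p+1}$-free and has at least $\lfloor n^2/4\rfloor$ edges. By~\eqref{bradac}, its independence number is $o(\Q(p,n))$. Hence
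\begin{equation}\label{lower}
\rho\tau(K_s,o(\Q(p,n)))\ge 1/4\qquad\text{for $p\ge3$ and $s\ge2p+1$.}
\end{equation}
For $K_{13}$, the construction in~\cite{BCMM} assumes the case $\ell=6$ or $\ell=7$ of Conjecture~\ref{conj}. We quote~\eqref{bradac} here only to replace that assumption.

\section{Preliminaries}

\subsection{Definitions and Notation}

For vertex sets $X,Y$, which may overlap, $e(X,Y)$ is the number of ordered pairs $(x,y)\in X\times Y$ with $xy$ an edge. We write $N(T,X)$ for the set of vertices of $X$ adjacent to every vertex of $T$. In particular, $N(\emptyset,X)=X$, and $N(T,X)$ is disjoint from $T$.

Throughout this section, fix integers $s$ and $r\prec p$, put
\[
D\coloneqq 2\rho\tau(K_s,o(\Q(p,n))),
\]
and assume $D>0$. Taking $\delta=1/\nu$ in the definition of $\rho\tau$, we can choose $K_s$-free graphs $G_\nu$ of order $n_\nu\to\infty$ with
\[
\alpha(G_\nu)/\Q(p,n_\nu)\to0\qquad\text{and}\qquad 2e(G_\nu)/n_\nu^2\to D.
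\]
We drop the index $\nu$ and write $V=V(G)$. Thus a set $X\subseteq V$ means a choice of one subset in each graph of the sequence, while constants and clique sizes do not depend on $\nu$. To avoid passing repeatedly to subsequences, we take all limits along a fixed nonprincipal ultrafilter. Then every bounded sequence converges, and assertions about $G$ are meant for a set of indices in the ultrafilter.

A set $X$ is \emph{large} if $\lim |X|/n>0$. For large sets $X,Y$, let
\[
d(X,Y)\coloneqq\lim\frac{e(X,Y)}{|X||Y|},
\]
so that $d(V,V)=D$. A set $X$ is \emph{sparse} if it is large and $d(X,X)=0$. A \emph{frame} is a list $X_1,\dots,X_k$ of sparse sets, $k\ge1$, such that $d(X_i,X_j)>0$ whenever $i\ne j$.

\subsection{Tools}

The bound on $\alpha(G)$ enters only through the first lemma.

\begin{lemma}\label{ramsey}
(i) Every large set $X$ contains a $K_p$ and satisfies $d(X,X)\le D$.\\
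(ii) There is $c\in(0,1/2)$ such that every set of at least $n^{1-2c}$ vertices contains a $K_r$.
\end{lemma}

\begin{proof}
(i) Taking disjoint copies of a graph attaining $\Q(p,|X|)$ shows that $\Q(p,n)\le\lceil n/|X|\rceil\,\Q(p,|X|)$. Hence $G[X]$ is a $K_s$-free graph with independence number $o(\Q(p,|X|))$. The two assertions follow from the definitions of $\Q$ and $D$.

(ii) Let $m=\Q(p,n)$. Then $\R(p,m)\le n<\R(p,m+1)\le(m+1)^{p-1}$, so $m\ge n^{1/p}$ for large $n$. Since $r\prec p$, we get $\R(r,m)\le n/m^\theta\le n^{1-\theta/p}$. As $\alpha(G)<m$, we may take $c=\theta/(2p)$.
\end{proof}

The next lemma is the key step. It is an analogue of Zykov's symmetrization~\cite{Zy} for large sets. We prove it by perturbing vertex weights, as in the method of Motzkin and Straus~\cite{MS}; see also Sidorenko~\cite{Si}. The passage from sets to weights is in the spirit of Reiher~\cite{Re}, and the inequality in~\eqref{variation} is a complementary form of an observation of Brada\v c, Sudakov and Wigderson~\cite[Corollary~2.15]{BSW} on locally dense graphons.

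\begin{lemma}\label{twins}
Let $X,Y,Z$ be large sets.\\
(i) We have $d(Z,V)=D$.\\
(ii) If $d(X,Y)=0$, then $d(X,Z)=d(Y,Z)$.
\end{lemma}

\begin{proof}
Let $A$ be the adjacency matrix of $G$, and let $u_W=\mathbf 1_W/|W|$ for each large set $W$. On linear combinations of these vectors, $\langle f,g\rangle\coloneqq\lim f^{\top}Ag$ is a symmetric bilinear form, and $\langle u_W,u_{W'}\rangle=d(W,W')$.

Let $h$ be such a combination whose coefficients sum to $0$. Its entries are $O(1/n)$. So for every constant $\epsilon$ close enough to $0$, the entries of $f=u_V+\epsilon h$ lie in $[0,2/n]$ and sum to~$1$. Put each vertex $v$ into a set $U$ independently with probability $nf(v)/2$. Then $\E[e(U,U)]=(n/2)^2f^\top Af$ and $\E[|U|^2]\le(n/2)^2+n$, so some outcome satisfies
\[
e(U,U)-D|U|^2\ \ge\ (n/2)^2\left(f^\top Af-D\right)-n.
\]
The left side is at most $o(n^2)$. This follows from Lemma~\ref{ramsey}(i) if $U$ is large, and is trivial otherwise. Therefore
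\[
D\ \ge\ \langle f,f\rangle=D+2\epsilon\langle u_V,h\rangle+\epsilon^2\langle h,h\rangle .
\]
Since $\epsilon$ may be arbitrarily small and of either sign,
\begin{equation}\label{variation}
\langle u_V,h\rangle=0\qquad\text{and}\qquad\langle h,h\rangle\le0.
\end{equation}
The choice $h=u_Z-u_V$ gives (i). For (ii), take $h=t(u_X-u_Y)+(u_Z-u_V)$ with $t$ real. By (i) and $d(X,Y)=0$, the inequality in~\eqref{variation} reads
\[
t^2\bigl(d(X,X)+d(Y,Y)\bigr)+2t\bigl(d(X,Z)-d(Y,Z)\bigr)+d(Z,Z)-D\le0.
\]
This holds for every $t$, and the first term is nonnegative. So the coefficient of $t$ is zero.
\end{proof}

If $X'$ is a large subset of a sparse set $X$, then $X'$ is sparse and $d(X',X)=0$. Hence Lemma~\ref{twins}(ii) gives
\begin{equation}\label{shrink}
d(X',Z)=d(X,Z)\qquad\text{for every large set $Z$.}
\end{equation}
In particular, replacing the members of a frame by large subsets, one at a time, produces a frame with exactly the same densities.

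This lets us find all the cliques we need by one induction. Its two steps, a union bound and dependent random choice (see~\cite{FS,Su}), are the ones applied to regular pairs in~\cite{BCMM,KKL}. Call an index $i$ of a frame $X_1,\dots,X_k$ \emph{heavy} if $d(X_i,X_j)>1-1/p$ for all $j>i$. The last index is always heavy.

\begin{lemma}\label{embed}
If a frame $X_1,\dots,X_k$ has exactly $q$ heavy indices, then $X_1\cup\dots\cup X_k$ contains a clique of order $qp+(k-q)r$. This order is at least $p+(k-1)r$.
\end{lemma}

\begin{proof}
For $k=1$, use Lemma~\ref{ramsey}(i). Let $k\ge2$. We find a clique $T\subseteq X_1$, of order $p$ if the index $1$ is heavy and of order $r$ otherwise, such that $N(T,X_2),\dots,N(T,X_k)$ are all large. By~\eqref{shrink}, these sets form a frame with the same densities as $X_2,\dots,X_k$, and induction completes the proof.

Fix $\gamma$ with $0<\gamma<\min_{j\ge2}d(X_1,X_j)$, taking $\gamma>1-1/p$ if the index $1$ is heavy. For each $j\ge2$, the vertices of $X_1$ with fewer than $\gamma|X_j|$ neighbors in $X_j$ do not form a large set, by~\eqref{shrink}. Removing all of them from $X_1$ leaves a large set $X$.

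If the index $1$ is heavy, let $T$ be any $K_p$ in $X$. Then $|N(T,X_j)|\ge(1-p(1-\gamma))|X_j|$ for each $j\ge2$, so these sets are large.

Otherwise, take $c$ from Lemma~\ref{ramsey}(ii), and put $t=\lfloor (c/k)\log_{1/\gamma}n\rfloor$ and $\beta=\gamma^{2kr/c}$. Then $\gamma^{kt}\ge n^{-c}$ and $\beta^t\le n^{-r}$. Sample $t$ vertices from each of $X_2,\dots,X_k$, uniformly and independently, and let $S$ be the set of vertices of $X$ adjacent to all of them. We have $\E|S|\ge\gamma^{kt}|X|\ge n^{-c}|X|$. Call an $r$-set $T\subseteq X$ \emph{bad} if $|N(T,X_j)|<\beta|X_j|$ for some $j\ge2$. A bad set lies in $S$ with probability at most $\beta^t$, so the expected number of bad sets in $S$ is at most $1$. For some outcome, deleting one vertex from each bad set in $S$ therefore leaves at least $n^{-c}|X|-1\ge n^{1-2c}$ vertices. They contain a $K_r$, which is not bad, and we take it as $T$.
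\end{proof}

\subsection{An Averaging Inequality}

In~\cite{BBL}, following~\cite{LRSS}, a weighted Tur\'an problem is reduced to a single weighted clique. Here a longest frame plays the role of that clique, inside $G$ itself.

\begin{lemma}\label{average}
There is a frame $X_1,\dots,X_k$ such that, for all $\lambda_1,\dots,\lambda_k\ge0$,
\begin{equation}\label{dual}
D\sum_{i=1}^k\lambda_i\ \le\ \max_{1\le j\le k}\ \sum_{i=1}^k\lambda_i\,d(X_i,X_j).
\end{equation}
\end{lemma}

\begin{proof}
First, every large set $W$ has a sparse subset. Indeed, as $G$ is $K_s$-free, there is a clique $T$ of maximum order, possibly empty, for which $W'=N(T,W)$ is large. If $d(W',W')>0$, then a vertex of maximum degree in $G[W']$ could be added to $T$. So $W'$ is sparse.

Thus frames exist, and they have fewer than $s$ members by Lemma~\ref{embed}. Take a frame with $k$ maximum. Suppose that~\eqref{dual} fails, and fix $L$ strictly between its two sides. The function
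\[
g(v)=\sum_i\lambda_i\frac{|N(\{v\},X_i)|}{|X_i|}
\]
is bounded, and by Lemma~\ref{twins}(i) its average over $V$ tends to $D\sum_i\lambda_i>L$. Hence $\{v:g(v)\ge L\}$ is large, and so has a sparse subset $Y$. Since $Y$ cannot be added to the frame, $d(Y,X_j)=0$ for some $j$. Now Lemma~\ref{twins}(ii) gives
\[
\sum_i\lambda_i\,d(X_i,X_j)=\sum_i\lambda_i\,d(X_i,Y)\ge L,
\]
contrary to the choice of $L$.
\end{proof}

\subsection{Proof Idea of the Main Results}\label{setup}

All five proofs begin by showing that the frame has three members. In Theorem~\ref{K11} it is enough to treat $s=11$. We use the following parameters.
\[
\begin{array}{c|ccccc}
\text{Theorem}&\ref{K9}&\ref{K11}&\ref{K12}&\ref{K13}&\ref{K13exact}\\\hline
(r,p)&(2,3)&(3,4)&(3,4)&(3,5)&(4,5)\\
s&9=3p&11=r+2p&12=3p&13=r+2p&13=2r+p
\end{array}
\]
We have $r\prec p$ by~\eqref{classical} in the first four columns, and by hypothesis in the last. In every column, $s\le3r+p$.

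Each claimed bound is at least $1/4$, so we may assume $D>1/2$. Take the frame from Lemma~\ref{average}. Since $G$ has no $K_{3r+p}$, Lemma~\ref{embed} gives $k\le3$. Since $d(X_j,X_j)=0$, inequality~\eqref{dual} with all $\lambda_i=1$ gives $kD\le k-1$. Hence $k=3$. Write
\[
d_{ij}\coloneqq d(X_i,X_j)\qquad\text{and}\qquad a\coloneqq1-1/p.
\]
It remains to bound the three numbers $d_{ij}$ by Lemma~\ref{embed} and substitute into~\eqref{dual}. We may reorder the frame freely.

\section{Proofs of the Main Results}\label{proofs}

\subsection{$K_9$-free and $K_{12}$-free: Proof of Theorems~\ref{K9} and~\ref{K12}}

Here $s=3p$. If $d_{12},d_{13},d_{23}$ all exceed $a$, then all three indices are heavy, and Lemma~\ref{embed} gives a $K_{3p}$. So we may assume $d_{12}\le a$. Apply~\eqref{dual} with $\lambda=(1,1,2-a)$, the proportions of the extremal weighted triangle in~\cite{BBL}. We obtain
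\[
(4-a)D\le\max\{d_{12}+(2-a)d_{13},\ d_{12}+(2-a)d_{23},\ d_{13}+d_{23}\}\le2.
\]
Thus $D/2\le1/(4-a)=p/(3p+1)$. This is $3/10$ for $p=3$ and $4/13$ for $p=4$. \qed

\subsection{$K_{11}$-free and $K_{13}$-free: Proof of Theorems~\ref{K11} and~\ref{K13}}

Here $s=r+2p$. If some density exceeds $a$, say $d_{23}$, then the indices $2$ and $3$ are heavy, and Lemma~\ref{embed} gives a $K_{r+2p}$. So every $d_{ij}$ is at most $a$, and~\eqref{dual} with $\lambda=(1,1,1)$ gives $3D\le2a$. Thus $D/2\le(p-1)/(3p)$. This is $1/4$ for $p=4$ and $4/15$ for $p=5$. \qed

\subsection{The exact value for $K_{13}$: Proof of Theorem~\ref{K13exact}}

Here $s=2r+p$. By Lemma~\ref{embed}, a frame with three members already contains a $K_s$, so $D>1/2$ is impossible. The matching lower bound is~\eqref{lower} with $p=5$. \qed

\section{Concluding Remarks}

Since Conjecture~\ref{conj} is now known~\cite{Br}, the conclusion of Theorem~\ref{K13exact} holds unconditionally. Theorem~\ref{K11} is sharp by~\eqref{lower}. The same proofs also give a statement for every $p$.

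\begin{proposition}
Let $p\ge3$. Then $\rho\tau(K_s,o(\Q(p,n)))=1/4$ for $2p+1\le s\le3p-2$, and
\[
\rho\tau(K_{3p-1},o(\Q(p,n)))\le\max\left\{\frac14,\frac{p-1}{3p}\right\},\qquad
\rho\tau(K_{3p},o(\Q(p,n)))\le\frac{p}{3p+1}.
\]
\end{proposition}

\begin{proof}
Take $r=p-1$. Then $r\prec p$ by~\cite{Br}, and $3r+p\ge3p$. So Sections~\ref{setup} and~\ref{proofs} apply with $s=3p$, $s=r+2p=3p-1$ and $s=2r+p=3p-2$. Monotonicity in $s$ and~\eqref{lower} give the rest.
\end{proof}

For $p\ge6$, the range $2p+1\le s\le3p-2$ is longer than the range $2p+1\le s\le2p+3$ treated in~\cite{BCMM}.

Because our argument works with limits, it gives no explicit dependence of the error term on $\delta$. It also does not decide whether Theorems~\ref{K9} and~\ref{K12} are sharp, as conjectured in~\cite{BCMM}.

\end{document}
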